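\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acts}{\curvearrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Extending orbit equivalences of Borel flows to time changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an orbit equivalence between cross sections of two Borel flows extends to a time change equivalence as soon as it extends to a homeomorphism on each orbit separately. No orbits are discarded, and the flows need not be free. For free $\R^d$-flows, $d\ge2$, every orbit equivalence extends. As a consequence, all Borel flows are classified up to time change. For hyperfinite laminations with leaves $\R^d$ the extension theorem fails in every dimension $d\ge3$, but it holds after multiplication by a line.
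\end{abstract}

\maketitle

\section{Introduction}

By a \emph{flow} we mean a Borel action of some $\R^d$ on a standard Borel space, written $x+v$. Stabilizers are closed subgroups, so every orbit is a manifold diffeomorphic to $\R^p\times\T^q$, where $\T=\R/\Z$. We call $(p,q)$ the \emph{type} of the orbit. A flow is \emph{smooth} if some Borel set meets each orbit exactly once. An \emph{orbit equivalence} between Borel subsets of two flows is a Borel bijection under which two points share an orbit if and only if their images do.

\begin{definition}
An orbit equivalence $\psi:X_1\to X_2$ between flows is a \emph{time change equivalence} if it restricts to a homeomorphism on every orbit. It is a \emph{$C^\infty$ time change equivalence} if these restrictions are diffeomorphisms.
\end{definition}

\begin{definition}
A \emph{discrete section} of a flow is a Borel set that meets every orbit in a non-empty closed discrete set. It is a \emph{cross section} if distances between its points within an orbit have a common positive lower bound. It is \emph{cocompact} if its translates by a compact set cover the space.
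\end{definition}

The subject comes from ergodic theory. For $d\ge2$, D.~Rudolph \cite{Rud} showed that all free ergodic probability measure preserving $\R^d$-flows are time change equivalent modulo null sets, and J.~Feldman \cite{Fel} treated quasi-invariant measures. In Borel dynamics the equivalence has to be defined on all orbits. The following was proved by B.~Miller and C.~Rosendal \cite{MR} for $d=1$ and by K.~Slutsky \cite{Slu21} for $d\ge2$.

\begin{theorem}[Miller--Rosendal, Slutsky]\label{thm:known}
Any two non smooth free $\R^d$-flows are time change equivalent.
\end{theorem}

This theorem does not let one decide which orbit goes to which. The finer \emph{extension problem} starts with an orbit equivalence between sections and asks for a time change equivalence that agrees with it. On the line the order of points is an obstruction, so the reduction to dimension one used in \cite{Slu21} does not solve this problem. The closest result known to us is the main theorem of \cite{Slu19}. Recall that an invariant Borel set is \emph{compressible} if it carries no invariant probability measure.

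\begin{theorem}[Slutsky]\label{thm:source}
Let $X_1,X_2$ be non smooth free $\R^d$-flows, $d\ge2$. An orbit equivalence between cocompact cross sections extends to a time change equivalence after a compressible set is removed from each $X_i$.
\end{theorem}

The removed set may be large: for a flow without invariant probability measures it may be the whole space.

\subsection{Main results}

We first show that nothing has to be removed.

\begin{theorem}[see Theorem \ref{thm:free}]\label{thm:A}
Let $X_1,X_2$ be free $\R^d$-flows, $d\ge2$. Every orbit equivalence between discrete sections extends to a $C^\infty$ time change equivalence $X_1\to X_2$.
\end{theorem}

The proof of Theorem \ref{thm:source} goes back and forth between Rokhlin towers of the two flows, and it uses invariant measures to choose their sizes. We do not interleave towers. Instead we show that \emph{any} exhaustion of a section by finite equivalence relations is cut out by nested disks that exhaust the orbits (Proposition \ref{prop:traces}). Both flows can then be given systems of disks with identical combinatorics.

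Our main theorem solves the extension problem for arbitrary flows. The only obstructions are those visible on a single orbit.

\begin{theorem}[see Theorem \ref{thm:general}]\label{thm:B}
Let $X_1,X_2$ be any flows and let $\zeta$ be an orbit equivalence between discrete sections. Then $\zeta$ extends to a time change equivalence $X_1\to X_2$ if and only if its restriction to each orbit extends to a homeomorphism onto the corresponding orbit. In this case the extension can be chosen $C^\infty$.
\end{theorem}

No measurability in the orbit is required of these homeomorphisms. Unless the orbits are circles or have two ends, the condition just says that corresponding orbits have the same type. We deduce the following classification, which extends Theorem \ref{thm:known} to all flows. It was obtained up to compressible sets in \cite[Corollary 5.5]{Slu19}.

\begin{theorem}[see Theorem \ref{thm:classification}]
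Two flows are time change equivalent if and only if, for every $(p,q)$, their restrictions to the orbits of type $(p,q)$ are both non smooth, or are both smooth and have the same number of orbits.
\end{theorem}

One may suspect that Theorem \ref{thm:A} depends only on the topology of the orbits and on hyperfiniteness. In dimension two this is so, because M.~Berm\'udez and G.~Hector \cite{BH} showed that oriented hyperfinite Borel laminations by planes come from flows. The last section shows that it is false in all higher dimensions, and that one extra dimension repairs it. Laminations are understood as in Definition \ref{def:lamination}.

\begin{theorem}[see Theorems \ref{thm:exotic} and \ref{thm:stable}]
For every $d\ge3$ there is a hyperfinite $\R^d$-lamination that is not time change equivalent to any flow. On the other hand, for every hyperfinite $\R^d$-lamination $X$, the product $X\times\R$ is $C^\infty$ time change equivalent to a free $\R^{d+1}$-flow.
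\end{theorem}

\section{Preliminary tools}\label{sec:tools}

For points $x,y$ in one orbit of a free flow, $\rho(x,y)$ is the vector with $x+\rho(x,y)=y$. Distances and closed balls $B(x,r)$ are taken within orbits. The restriction of the orbit equivalence relation to a set $\cD$ is denoted by $\sE_\cD$. A \emph{disk} is a smoothly embedded closed ball of full dimension. We use the Luzin--Novikov theorem without mention, along with the following facts.

\begin{enumerate}[(F1)]
\item A free $\R^d$-flow has a \emph{rational grid}, that is, a Borel set meeting every orbit in exactly one $\Q^d$-orbit. Each grid contains a cocompact cross section. See \cite[Section 2]{Slu17} and \cite[Lemmas 2.3 and 2.4]{Slu19}.
\item If $\cD$ is a discrete section of a free flow, then $\sE_\cD$ is \emph{hyperfinite}: it is an increasing union of Borel equivalence relations with finite classes. For cross sections this is \cite[Theorem 1.16]{JKL}, and hyperfiniteness of countable relations is inherited under Borel reductions. Hyperfinite relations are generated by Borel automorphisms. See \cite[Section 5]{DJK} for the last two statements.
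\item In any flow the orbits of type $(p,q)$ form a Borel set. It carries a free Borel action of $\R^p\times\T^q$ with the same orbits and the same smooth structures on them \cite[Corollary 5.3 and the discussion after it]{Slu19}.
\item A locally finite Borel graph has a countable Borel coloring and a Borel maximal independent set. If all degrees are less than $k$, it has a Borel $k$-coloring \cite[Section 4]{KST}.
\end{enumerate}

As in \cite{Slu19}, grids take care of measurability. Fix a grid $Q$. A family of disks is \emph{rational} if it has the form $\{c+R_j: j\in\N,\ c\in C_j\}$, where $C_j\subseteq Q$ are Borel and $R_j\subseteq\R^d$ are disks. Rational families of maps are built in the same way from countably many diffeomorphisms between disks. Our choices of disks and maps will depend only on a finite labeled configuration of grid points and members of rational families, lying in one orbit or in two corresponding orbits. Up to translations there are countably many such configurations. We fix one solution for each and use it wherever that configuration occurs. The result is again rational, hence Borel.

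\begin{lemma}\label{lem:disks}
Let $R,R'$ be oriented disks of dimension $d\ge2$, and let $K_1,\dots,K_k\subseteq\inte R$ be disjoint disks.
\begin{enumerate}
\item Any orientation preserving embeddings $f_i:K_i\to\inte R'$ with disjoint images have a common extension to an orientation preserving diffeomorphism $R\to R'$.
\item If the $K_i$ are divided into non-empty groups, there are disjoint disks in $\inte R$, one for each group, each containing its group in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is the extension lemma of \cite[Proposition 2.6]{Fel}. It follows from the disk theorem \cite[Chapter 8, Section 3]{Hir}: start with any orientation preserving diffeomorphism $R\to R'$ and correct it on one $K_i$ at a time, working in the connected complement of the disks already placed. For the second item, take round balls nested in the required pattern inside a round ball $R'$. Map the $K_i$ onto the innermost balls, extend by the first item, and pull the pattern back.
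\end{proof}

The next lemma is a variant of \cite[Lemma 3.1]{Slu19}. We allow $p=0$, in which case $Y$ is just a standard Borel space and $Q=Y$.

\begin{lemma}\label{lem:position}
Let $Y$ be a free $\R^p$-flow with a grid $Q$, and let $\cD$ be a discrete section of the product flow $Y\times\T^q$. There is a $C^\infty$ time change equivalence $h$ of $Y\times\T^q$ that preserves each orbit and its orientation and satisfies $h(\cD)\subseteq Q\times(\Q/\Z)^q$. If $p\ge1$, one can have $h(\cD)\subseteq Q\times\{0\}$.
\end{lemma}

\begin{proof}
Use the flat metric on orbits, and put $\epsilon(x)=\min\{\frac14,\frac13\dist(x,\cD\setminus\{x\})\}$ for $x\in\cD$. The balls $B(x,\epsilon(x))$ are disjoint and form a locally finite family. Choose in a Borel way a point $x'\in Q\times(\Q/\Z)^q$ within $\epsilon(x)/2$ of $x$.

If $p\ge1$, we can give the points $x'$ distinct $Y$-coordinates. Indeed, join two points of $\cD$ when their $Y$-coordinates are within distance $1$. This graph is locally finite. Treat the classes of a countable Borel coloring in turn; each point then has only finitely many coordinates to avoid.

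Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. On $B(x,\epsilon(x))$ apply the time one map of the vector field $z\mapsto\chi(|z-x|/\epsilon(x))\,(x'-x)$. This moves each $x$ to $x'$.

For $p\ge1$ the new section is the graph of a Borel function on a discrete section $\cD'\subseteq Q$. Lift its values to $[0,1)^q$ and multiply them by bump functions on disjoint small balls around the points of $\cD'$. This extends the lift to a Borel map $f:Y\to\R^q$ that is smooth on orbits. Finally apply $(y,t)\mapsto(y,t-f(y))$.
\end{proof}

\section{Nested disks}\label{sec:nested}

In this section $X$ is a free $\R^d$-flow, $d\ge2$, with a grid $Q$ and a discrete section $\cD\subseteq Q$.

We begin with a family of disks supplied by the geometry of the flow. Such families are known as toasts; see \cite{GJKS} and the appendix of \cite{MU}. Toasts made of disks appear in \cite{Slu21}. We include a construction adapted to $\cD$, whose first step is an argument of Boykin and Jackson \cite{BJ}.

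\begin{lemma}\label{lem:toast}
There is a rational family of disks $\cP$ such that
\begin{enumerate}
\item two distinct members are disjoint, or one lies in the interior of the other;
\item each member contains only finitely many others;
\item every compact subset of an orbit lies in a member;
\item the minimal members are round balls $B_x$ centered at the points $x\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cross section $\cC\subseteq Q$ and an integer $r\ge1$ such that every point is within $r$ of $\cC$. Put $r_n=100^nr$. For $n\ge1$ let $S_n$ be a Borel maximal subset of $\cC$ with mutual distances greater than $r_n$. Every point of $X$ is within $2r_n$ of $S_n$. By a volume count and (F4), $S_n$ splits into Borel sets $S_{n,j}$, $1\le j\le41^d$, each with mutual distances greater than $20r_n$.

For every $x$ there is $j$ with $\liminf_n\dist(x,S_{n,j})/r_n\le2$. The least such $j=j(x)$ is Borel and constant on orbits. Put $\cC_n=\{c\in S_n:c\in S_{n,j(c)}\}$. Then each $x$ is within $3r_n$ of $\cC_n$ for infinitely many $n$.

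The disks of rank $0$ are disjoint balls $B_x$, $x\in\cD$, with rational radii at most $1$. The disks of rank $n\ge1$ will be indexed by $c\in\cC_n$ and will satisfy
\[ B(c,4r_n)\subseteq P_n(c)\subseteq B(c,6r_n). \]
Thus each rank is a disjoint locally finite family.

Suppose that the ranks below $n$ have been constructed and satisfy (1). Their maximal members are disjoint and have diameter less than $r_n/2$. Finitely many of them meet the sphere $\partial B(c,5r_n)$. Give these disjoint open neighborhoods of diameter less than $r_n$ that miss all other maximal members. There is a diffeomorphism $g$, supported in these neighborhoods, that shrinks each of the disks in question off the sphere. Put $P_n(c)=g^{-1}(B(c,5r_n))$. This disk satisfies the displayed inclusions. Its boundary misses every disk of lower rank, so (1) persists.

Items (2) and (3) follow from the inclusions and the choice of $\cC_n$. To get (4), discard the disks that miss $\cD$. This preserves (3), since a point of $\cD$ can be added to any compact set.
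\end{proof}

We have no control over the finite sets $P\cap\cD$, $P\in\cP$. The next proposition, which is the main step of the paper, prescribes them. Each disk in its proof is enlarged finitely many times before it takes its final shape.

\begin{proposition}\label{prop:traces}
Let $\sF_0\subseteq\sF_1\subseteq\cdots$ be Borel equivalence relations on $\cD$ with finite classes and with union $\sE_\cD$, where $\sF_0$ is equality. There is a rational family of disks $\Delta_m(A)$, indexed by $m\in\N$ and the $\sF_m$-classes $A$, such that
\begin{enumerate}[(i)]
\item for each $m$ the disks $\Delta_m(A)$ are pairwise disjoint;
\item $\Delta_m(A)\subseteq\inte\Delta_{m+1}(A')$ whenever $A\subseteq A'$;
\item $\Delta_0(\{x\})$ is a round ball centered at $x$;
\item every compact subset of an orbit lies in some $\Delta_m(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cP$ be given by Lemma \ref{lem:toast}. The \emph{children} of $P\in\cP$ are the maximal members of $\cP$ properly contained in $P$. They are disjoint, and they cover $P\cap\cD$ unless $P$ is minimal. Put $\ell(P)=0$ for minimal $P$. Otherwise let $\ell(P)$ be the least $m$ that exceeds $\ell(P')$ for all children $P'$ and for which $P\cap\cD$ lies in a single $\sF_m$-class. For an $\sF_m$-class $A$, say that $(m,A)$ is \emph{settled in} $P$ if $A\subseteq P$ and $m\le\ell(P)$.

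We construct provisional disks $\Delta(P,m,A)\subseteq P$, for all $P\in\cP$, all $m$, and all $\sF_m$-classes $A$ that meet $P$, with the following properties.
\begin{enumerate}[(a)]
\item For fixed $P$ and $m$ they are pairwise disjoint. If $m\ge\ell(P)$, then $\Delta(P,m,A)=P$.
\item If $m<\ell(P)$ and $A\subseteq A'$, then $\Delta(P,m,A)\subseteq\inte\Delta(P,m+1,A')$.
\item Let $P'$ be a child of $P$ that meets $A$. If $(m,A)$ is settled in $P'$, then $\Delta(P',m,A)=\Delta(P,m,A)$. Otherwise $\Delta(P',m,A)\subseteq\inte\Delta(P,m,A)$.
\end{enumerate}

The construction is by induction on $\ell(P)$ and, for fixed $P$, by \emph{downward} induction on $m$. For $m\ge\ell(P)$ only one class meets $P$, and (a) defines its disk. Item (c) holds because every child satisfies $\ell(P')<m$ and $P'\subseteq\inte P$.

Let $m<\ell(P)$, and suppose that level $m+1$ is defined in $P$. Fix an $\sF_{m+1}$-class $A'$ that meets $P$, and put $R=\Delta(P,m+1,A')$. We place inside $\inte R$ the disks of those $\sF_m$-classes $A\subseteq A'$ that meet $P$. Different classes $A'$ do not interfere, by (a) at level $m+1$.

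Suppose first that $(m+1,A')$ is settled in a child $P'$. Then $R=\Delta(P',m+1,A')$, no other child meets $A'$, and every $(m,A)$ with $A\subseteq A'$ is settled in $P'$. Put $\Delta(P,m,A)=\Delta(P',m,A)$. Then (c) holds, and (a) and (b) are inherited from $P'$ since $m<\ell(P')$.

Suppose next that $(m+1,A')$ is settled in no child. Whenever a child $P'$ meets a class $A\subseteq A'$, we have
\[ \Delta(P',m,A)\subseteq\Delta(P',m+1,A')\subseteq\inte R. \]
The first inclusion is (a) or (b) for $P'$, and the second is (c) at level $m+1$. The disks on the left are pairwise disjoint as $P'$ and $A$ vary. Group them according to $A$. Lemma \ref{lem:disks}(2) encloses the groups in disjoint disks inside $\inte R$. We take these as the $\Delta(P,m,A)$, with one exception: if $(m,A)$ is settled in a child, its group is a single disk, and we use that disk itself. Properties (a)--(c) hold, and the induction is complete. Each step uses finitely many earlier disks with finitely many labels, so the family is rational.

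Now fix $(m,A)$. The members of $\cP$ containing $A$ form an infinite sequence, each a child of the next, along which $\ell$ strictly increases. Hence $(m,A)$ is settled in all of them from some point on. By (c), the disk
\[ \Delta_m(A)=\Delta(P,m,A),\qquad\text{where $(m,A)$ is settled in $P$}, \]
does not depend on $P$.

Any two pairs from the same orbit are settled in a common $P$, so (a) and (b) give (i) and (ii). The pair $(0,\{x\})$ is settled in $B_x$, which gives (iii). For (iv), let a compact set lie in $P\in\cP$. Put $m=\ell(P)$ and let $A$ be the $\sF_m$-class containing $P\cap\cD$. By (a) and (c),
\[ P=\Delta(P,m,A)\subseteq\Delta(P'',m,A) \]
for every $P''\in\cP$ containing $P$. For large $P''$ the right side is $\Delta_m(A)$.
\end{proof}

\section{Extension for free flows}

\begin{theorem}\label{thm:free}
Let $X_1,X_2$ be free $\R^d$-flows, $d\ge2$, and let $\zeta:\cD_1\to\cD_2$ be an orbit equivalence between discrete sections. Then $\zeta$ extends to a $C^\infty$ time change equivalence $\psi:X_1\to X_2$ that preserves the orientation of orbits.
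\end{theorem}

\begin{proof}
By Lemma \ref{lem:position} we may assume that both sections lie on grids. Use (F2) to write $\sE_{\cD_1}=\bigcup_m\sF_m$ as in Proposition \ref{prop:traces}, and transfer the relations $\sF_m$ to $\cD_2$ by $\zeta$. The proposition gives disks $\Delta^1_m(A)\subseteq X_1$ and $\Delta^2_m(\zeta A)\subseteq X_2$.

Let $\psi_0$ map each ball $\Delta^1_0(\{x\})$ onto $\Delta^2_0(\{\zeta x\})$ by a dilation. Then $\psi_0$ extends $\zeta$. Suppose that $\psi_m$ maps each $\Delta^1_m(A)$ onto $\Delta^2_m(\zeta A)$ by an orientation preserving diffeomorphism, and let $A'$ be an $\sF_{m+1}$-class. By (i) and (ii), the disks of level $m$ that meet $\Delta^1_{m+1}(A')$ are those indexed by the classes $A\subseteq A'$, and they lie in its interior. The same is true in $X_2$. So Lemma \ref{lem:disks}(1) extends $\psi_m$ to orientation preserving diffeomorphisms
\[ \psi_{m+1}:\Delta^1_{m+1}(A')\to\Delta^2_{m+1}(\zeta A'). \]

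All these maps form rational families, so $\psi=\bigcup_m\psi_m$ is Borel. By (ii) and (iv), the interiors of the disks exhaust every orbit of both flows. Therefore $\psi$ is a bijection $X_1\to X_2$, and it maps the orbit of each $x\in\cD_1$ diffeomorphically onto the orbit of $\zeta x$.
\end{proof}

\section{Flows with stabilizers}

We first split off the compact factor. Up to a compressible set this is \cite[Theorem 5.4]{Slu19}.

\begin{lemma}\label{lem:product}
A flow $X$ all of whose orbits have type $(p,q)$ is $C^\infty$ time change equivalent to $Y\times\T^q$ for some free $\R^p$-flow $Y$.
\end{lemma}

\begin{proof}
By (F3) we may regard $X$ as a free $\R^p\times\T^q$-space. As $\T^q$ is compact, $Y=X/\T^q$ is standard Borel and the quotient map has a Borel right inverse $s$. The group $\R^p$ acts freely on $Y$. It suffices to find a Borel right inverse $\sigma$ that is smooth on orbits, for then $(y,t)\mapsto\sigma(y)+t$ is the required map. If $p=0$, take $\sigma=s$.

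Otherwise let $\cC\subseteq Y$ be a cocompact cross section. The equation
\[ s(c)+\rho(c,c')=s(c')+\alpha(c,c') \]
defines a Borel cocycle $\alpha:\sE_\cC\to\T^q$. Classes of $\sE_\cC$ are infinite, so by (F2) they are the orbits of an aperiodic Borel automorphism $T$. Lift the values $\alpha(c,Tc)$ to $[0,1)^q$ and sum along $T$-orbits. This gives a Borel cocycle $\tilde\alpha:\sE_\cC\to\R^q$ that lifts $\alpha$.

By normalizing the translates of a sufficiently wide bump function, we get a locally finite smooth partition of unity $(\theta_b)_{b\in\cC}$ on each orbit of $Y$. For $y\in Y$ choose $c\in\cC$ in its orbit and put
\[ \sigma(y)=s(c)+\rho(c,y)-\sum_b\theta_b(y)\,\tilde\alpha(c,b), \]
where the sum is read in $\T^q$. Since $\tilde\alpha(c,b)=\tilde\alpha(c,c')+\tilde\alpha(c',b)$, the value does not depend on $c$. The map $\sigma$ is thus Borel and smooth on orbits.
\end{proof}

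Orbits with two ends need a separate argument. Orbits of a free $\R$-flow are linearly ordered. For a point $x$ of a discrete section, let $H_x$ be the set of points $y\ge x$ of the section in the orbit of $x$. The index used below is borrowed from the classical treatment of Belinskaya's theorem \cite{Bel}.

\begin{lemma}\label{lem:ends}
Let $Y_1,Y_2$ be free $\R$-flows, and let $\zeta:\cD_1\to\cD_2$ be an orbit equivalence between discrete sections lying on grids.
\begin{enumerate}
\item If $\zeta$ is increasing on each orbit, it extends to a $C^\infty$ time change equivalence $Y_1\to Y_2$.
\item Let $q\ge1$ and identify $\cD_i$ with $\cD_i\times\{0\}$. If $\zeta(H_x)\mathbin\triangle H_{\zeta x}$ is finite for all $x\in\cD_1$, then $\zeta$ extends to a $C^\infty$ time change equivalence $Y_1\times\T^q\to Y_2\times\T^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Map each gap between consecutive points onto the corresponding gap by an increasing diffeomorphism with derivative $1$ near the endpoints. Before a first point or after a last point use a translation.

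(2) The hypothesis implies that $\cD_1$ has a last point in an orbit if and only if $\cD_2$ has one in the corresponding orbit. If $x_1,x_2$ are such last points, add $x_i+k$ to $\cD_i$ for $k=1,2,\dots$, and let $\zeta(x_1+k)=x_2+k$. Treat first points similarly. The hypothesis is preserved, and each orbit now meets its section in a set ordered like $\Z$.

For sets with finite symmetric difference write $[A:B]=|A\setminus B|-|B\setminus A|$. The integer $[\zeta(H_x):H_y]$ increases by one when $y$ is replaced by its successor, and decreases by one when $x$ is. So there is a unique $y=U(x)$ at which it vanishes, and $U:\cD_1\to\cD_2$ is an increasing orbit equivalence. It extends, by (1) and by taking the product with the identity of $\T^q$. It remains to extend $V=U^{-1}\zeta$, which satisfies $[V(H_x):H_x]=0$ for all $x$.

Let $J(x)$ be the smallest interval of $\cD_1$ that contains $x$ and the finite set $V(H_x)\mathbin\triangle H_x$. For fixed $y$, the finite sets $V(H_x)\setminus H_y$ decrease to the empty set as $x\to+\infty$, and so do the sets $H_y\setminus V(H_x)$ as $x\to-\infty$. Hence $J(x)$ tends to $\pm\infty$ with $x$. The graph joining distinct $x,x'$ when $J(x)$ meets $J(x')$ is therefore locally finite. Let $A$ be a Borel maximal independent set. By maximality it is unbounded in both directions in every orbit.

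Let $V_1$ be the involution that, for every $a\in A$, exchanges $V(H_a)\setminus H_a$ with $H_a\setminus V(H_a)$ by the increasing bijection, and fixes all other points. If $b\in A$ differs from $a$, then $J(b)$ is contained in both $H_a$ and $V(H_a)$, or is disjoint from both. Consequently $V_2=V_1V$ preserves every $H_a$, $a\in A$. It thus preserves the finite intervals $H_a\setminus H_{a'}$ for consecutive $a,a'\in A$.

We have $V=V_1V_2$, and each factor preserves every block of some Borel partition of $\cD_1$ into finite intervals. For a block $I$, let $\hat I$ be the open interval of the orbit between the midpoints of the two gaps adjacent to $I$. The manifold $\hat I\times\T^q$ is connected and has dimension at least two. So every permutation of $I\times\{0\}$ extends to a compactly supported diffeomorphism of it. There are countably many configurations, so $V_1$ and $V_2$ extend in a Borel way.
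\end{proof}

\begin{theorem}\label{thm:general}
Let $X_1,X_2$ be flows and let $\zeta:\cD_1\to\cD_2$ be an orbit equivalence between discrete sections. The following are equivalent.
\begin{enumerate}
\item $\zeta$ extends to a $C^\infty$ time change equivalence $X_1\to X_2$.
\item $\zeta$ extends to a time change equivalence $X_1\to X_2$.
\item For each orbit $O\subseteq X_1$, the restriction of $\zeta$ to $\cD_1\cap O$ extends to a homeomorphism of $O$ onto an orbit of $X_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (3)$\Rightarrow$(1) needs proof. Homeomorphic orbits have the same type, so by (F3) we may assume that all orbits have type $(p,q)$. Both (1) and (3) are invariant under $C^\infty$ time change equivalences of the two flows. By Lemmas \ref{lem:product} and \ref{lem:position} we may therefore assume that $X_i=Y_i\times\T^q$ and that $\cD_i$ is in the position described in Lemma \ref{lem:position}.

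\emph{Case $p\ge2$.} Apply Theorem \ref{thm:free} to $Y_1,Y_2$ and take the product with the identity of $\T^q$.

\emph{Case $p=1$, $q=0$.} By (3), $\zeta$ is monotone on each orbit. Reverse the direction of $Y_2$ on the invariant Borel set where $\zeta$ is not increasing, and apply Lemma \ref{lem:ends}(1).

\emph{Case $p=1$, $q\ge1$.} Finiteness of $\zeta(H_x)\mathbin\triangle H_{\zeta x}$ is a Borel condition that depends only on the orbit of $x$. It holds if the homeomorphism in (3) preserves the two ends. Where it fails, the homeomorphism must exchange the ends, and the condition holds once the direction of $Y_2$ is reversed there. Now apply Lemma \ref{lem:ends}(2).

\emph{Case $p=0$.} The map $\zeta$ induces a Borel bijection $Y_1\to Y_2$. Over each point it is a bijection between finite subsets of $(\Q/\Z)^q$, and there are countably many of those. Each one that occurs extends to a diffeomorphism of $\T^q$. This is automatic for $q\ne1$, and for $q=1$ it holds because by (3) the cyclic order is preserved or reversed. Fix one extension for each.
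\end{proof}

\begin{theorem}\label{thm:classification}
For two flows the following are equivalent.
\begin{enumerate}
\item They are $C^\infty$ time change equivalent.
\item They are time change equivalent.
\item For every $(p,q)$, their restrictions to the orbits of type $(p,q)$ are both non smooth, or are both smooth and have the same number of orbits.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3) and fix a type. By Lemma \ref{lem:product} it suffices to treat free $\R^p$-flows $Y_1,Y_2$. If they are smooth with equally many orbits, a Borel bijection between transversals extends to an isomorphism of flows.

Suppose they are non smooth, so that $p\ge1$. For $p=1$, take the time change equivalence of Miller and Rosendal (Theorem \ref{thm:known}), restrict it to a cross section, and apply Theorem \ref{thm:general}. For $p\ge2$, take cross sections $\cC_i\subseteq Y_i$. The relations $\sE_{\cC_i}$ are non smooth and hyperfinite. By \cite[Theorem 7.1 and Proposition 2.6]{DJK}, they become isomorphic when restricted to suitable Borel sets meeting all classes. Theorem \ref{thm:free} extends this isomorphism.
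\end{proof}

\section{Hyperfinite laminations}

We now forget the action and keep only the smooth structure of the orbits. Discrete sections and time change equivalences still make sense.

\begin{definition}\label{def:lamination}
An \emph{$\R^d$-lamination} is a standard Borel space $X$ with a Borel equivalence relation whose classes $[x]$, the \emph{leaves}, are oriented smooth manifolds, and for which there exist
\begin{itemize}
\item a discrete section $\cD$ that is infinite in every leaf;
\item orientation preserving diffeomorphisms $\phi_x:\R^d\to[x]$, $x\in\cD$;
\item smooth functions $\theta_x:[x]\to[0,1]$, $x\in\cD$, forming a locally finite partition of unity on each leaf,
\end{itemize}
with $\phi_x(v)$ and $\theta_x(y)$ jointly Borel. The lamination is \emph{hyperfinite} if $\sE_\cD$ is.
\end{definition}

Free $\R^d$-flows are hyperfinite $\R^d$-laminations. We construct one for which Lemma \ref{lem:toast} fails. It uses nested solid tori in the manner of Bing \cite{Bing}, raised to higher dimensions as in Blankinship \cite{Bla}. The tori will stay linked even when most of them are removed.

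\begin{lemma}\label{lem:link}
Let $V=\T\times D^2$ be the solid torus and let $N\ge2$. There are orientation preserving embeddings $\eta_1,\dots,\eta_N:V\to\inte V$ with disjoint images such that
\begin{enumerate}
\item each $\eta_i(V)$ lies in a disk in $\inte V$;
\item for $i\ne j$, all three boundary tori of $V\setminus\inte(\eta_i(V)\cup\eta_j(V))$ are $\pi_1$-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be the standard generators of the fundamental group of the plane with $N$ punctures. Consider the pure braid in which strands $1,\dots,N$ are straight and strand $0$ follows the loop $\prod_{i<j}[x_i,x_j]$. Let $L_0\cup\dots\cup L_N\subseteq S^3$ be its closure. Deleting strand $k\ge1$ amounts to setting $x_k=1$. So $L_0\cup L_i$ is a trivial link, while $L_0\cup L_i\cup L_j$ is the closure of $[x_i,x_j]$, which is the Borromean rings.

Take thin disjoint tubular neighborhoods of the components. Identify $V$ with the exterior of the unknot $L_0$, and let $\eta_i$ parametrize the neighborhood of $L_i$. Item (1) holds because $L_0\cup L_i$ is split. The manifold in (2) is the exterior of the Borromean rings. Its interior is hyperbolic of finite volume \cite[Chapter 3]{Thu}, so its boundary tori are $\pi_1$-injective.
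\end{proof}

\begin{theorem}\label{thm:exotic}
Let $d\ge3$. There are a hyperfinite $\R^d$-lamination $X$ and an invariant probability measure $\mu$ on its section such that no Borel union of leaves of full $\mu$-measure is time change equivalent to a flow.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $M=\T^{d-2}\times D^2$ and $N_n=2^{n+2}$, so that $\sum_{n\ge0}1/N_n=1/2$. Index the circle factors by residues modulo $d-2$. For $1\le i\le N_n$, let $e_{n,i}:M\to\inte M$ act by $\eta_i$ on the product of the $n$th circle with $D^2$, and by the identity on the other circles. Here $\eta_i$ comes from Lemma \ref{lem:link} with $N=N_n$.

Put $\Omega_n=\prod_{k\ge n}\{1,\dots,N_k\}$ and $X_n=\Omega_n\times M$. Embed $X_n$ into $X_{n+1}$ by
\[ (a_n,a_{n+1},\dots;z)\mapsto(a_{n+1},\dots;e_{n,a_n}(z)), \]
and let $X=\bigcup_nX_n$. For $a\in\Omega_0$ let $M_n(a)$ be the copy of $M$ over $(a_n,a_{n+1},\dots)$. The leaves are the increasing unions $\bigcup_nM_n(a)$. A fixed interior point of $M$ identifies $\Omega_0$ with a discrete section. The relation induced on it is eventual equality of sequences. This relation is hyperfinite and preserves the product $\mu$ of uniform measures.

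\emph{$X$ is an $\R^d$-lamination.} Fix a proper open arc $I\subseteq\T$. By Lemma \ref{lem:link}(1), each $\eta_i$ is isotopic in $\inte V$ to an embedding into $I\times\inte D^2$. A composition of maps $e_{n,i}$ from $d-2$ consecutive levels acts once on each circle. It is therefore isotopic to an embedding into $I^{d-2}\times\inte D^2\cong\R^d$. By isotopy extension, its image lies in the interior of a disk in $\inte M$. So the leaf of $a$ is a union of disks, each in the interior of the next. Lemma \ref{lem:disks}(1) gives a diffeomorphism $\phi_a$ from $\R^d$ onto the leaf, taking concentric balls to these disks. Each step depends on finitely many coordinates of $a$, so $\phi_a$ is Borel in $a$.

For $n\ge1$ choose a smooth function $M\to[0,1]$ that is supported in $\inte M$ and equals $1$ on the images of all $e_{n-1,i}$. It defines a function $u_n$ on $X$ that vanishes off $X_n$ and equals $1$ on $X_{n-1}$. Let $u_0=0$. The restrictions of the functions $u_n-u_{n-1}$ to the copies $M_n(a)$ form a locally finite partition of unity. To index it by $\Omega_0$, assign the function on $M_n(a)$ to $(1,\dots,1,a_n,a_{n+1},\dots)$, and add the functions assigned to the same point.

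\emph{$X$ is not a flow.} Suppose that a Borel union of leaves of full measure is time change equivalent to a flow. By (F3) we may take it to be a free $\R^d$-flow. Pull back the family of Lemma \ref{lem:toast}. We get a family $\cP$ of topological balls with bicollared boundaries. Any two are disjoint or nested, and they exhaust almost every leaf. For $n\ge2$ put
\[ G_n=\{a\in\Omega_0: M_1(a)\subseteq P\subseteq M_{n-1}(a)\text{ for some }P\in\cP\}. \]
These sets are Borel, because each leaf contains countably many $P$ and the inclusions can be tested on countable dense subsets. They increase to a set of full measure. Choose $n$ with $\mu(G_n)>1/2$. By Fubini's theorem we can fix a tail $(a_n,a_{n+1},\dots)$ for which more than half of the initial segments give points of $G_n$. Let $M_*$ be the copy of $M$ over this tail.

The copies of $M$ of levels $0,\dots,n$ inside $M_*$ form a tree, in which a copy of level $k+1$ has $N_k$ children. Call $M_0(a)$ \emph{rich} if $a\in G_n$. Call a copy of higher level rich if at least two of its children are. The proportions $\delta_k$ of rich copies at level $k$ satisfy $\delta_0>1/2$ and $\delta_k\le\delta_{k+1}+1/N_k$. Hence $\delta_n>0$, which means that $M_*$ is rich. Starting from $M_*$, select two rich children of every selected copy. Let $W$ be $M_*$ with the interiors of the $2^n$ selected copies of level $0$ removed.

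The manifold $W$ is a union of pieces glued along boundary components in the pattern of a tree. Each piece is the product of $\T^{d-3}$ with a manifold from Lemma \ref{lem:link}(2), so its boundary components are $\pi_1$-injective. By van Kampen's theorem, $\pi_1(W)$ is an iterated amalgamated free product into which the groups of all pieces embed. In particular $\pi_1(\partial M_*)\to\pi_1(W)$ is injective. So the loop $\gamma=\{\mathrm{pt}\}\times\partial D^2\subseteq\partial M_*$ is not contractible in $W$.

On the other hand, each selected copy of level $0$ lies in the interior of a ball of $\cP$ contained in $\inte M_*$. The maximal ones among these finitely many balls are disjoint. Let $W'\subseteq W$ be $M_*$ with their interiors removed. Since $d\ge3$, the map $\pi_1(W')\to\pi_1(M_*)$ is an isomorphism. The loop $\gamma$ is contractible in $M_*$, hence in $W'$, hence in $W$. This is a contradiction.
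\end{proof}

The relation on $\Omega_0$ also occurs on a cross section of a free $\R^d$-flow: suspend an automorphism that generates it, and multiply by the translation flow on $\R^{d-1}$. The identity map between the two sections has no extension. Thus Theorem \ref{thm:free} fails for hyperfinite laminations in every dimension $d\ge3$.

The obstruction disappears in one more dimension. The proof views one space as a bundle in two ways, a device familiar from cancellation problems; compare Mazur's stable equivalence theorem \cite{Maz}.

\begin{theorem}\label{thm:stable}
Let $d\ge1$. If $X$ is a hyperfinite $\R^d$-lamination, then $X\times\R$, with leaves $[x]\times\R$, is $C^\infty$ time change equivalent to a free $\R^{d+1}$-flow. Consequently every orbit equivalence between discrete sections of two hyperfinite $\R^d$-laminations extends to a $C^\infty$ time change equivalence $X_1\times\R\to X_2\times\R$.
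\end{theorem}

\begin{proof}
Let $T$ be an aperiodic Borel automorphism generating $\sE_\cD$. Let $Z\supseteq\cD$ be its suspension flow, so that $x+1=Tx$ for $x\in\cD$. Let $W\subseteq X\times Z$ be the Borel set whose leaves are the products $[x]\times(x+\R)$, $x\in\cD$.

For $y\in X$ choose $x\in\cD\cap[y]$ and put $\sigma(y)=x+\sum_b\theta_b(y)\rho(x,b)$, computed in $Z$. This does not depend on $x$, and $\sigma:X\to Z$ is Borel and smooth on leaves. So $(y,t)\mapsto(y,\sigma(y)+t)$ is a $C^\infty$ time change equivalence $X\times\R\to W$.

An orientation preserving diffeomorphism $g$ of $\R^d$ can be joined to the identity by a smooth isotopy that is Borel in $g$. Translate to get $g(0)=0$, pass to the derivative at $0$ through the maps $v\mapsto g(sv)/s$, and finish with a path in $\mathrm{GL}^+_d(\R)$. Let $g_{x,t}$, $0\le t\le1$, be such an isotopy from the identity to $\phi_x^{-1}\phi_{Tx}$, constant near both ends. Then
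\[ (v,x+t)\mapsto\bigl(\phi_x(g_{x,t}(v)),\,x+t\bigr),\qquad x\in\cD,\quad 0\le t<1, \]
is a $C^\infty$ time change equivalence from the free product flow $\R^d\times Z$ onto $W$. This proves the first assertion. The second follows from Theorem \ref{thm:free}.
\end{proof}

\end{document}
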